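\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{_{\operatorname{rad}}}
\newcommand{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[4D radial Zakharov by weighted estimates]{The 4D radial Zakharov system below the ground state via weighted $L^2$ estimates}
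\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Nakanishi showed that a radial solution of the four dimensional Zakharov system with less energy than the ground state either scatters or blows up in a weak sense, according to the size of its wave component. We give a short proof of this theorem. The earlier proofs of the scattering part rest on a uniform Strichartz estimate with a large wave potential, obtained by concentration compactness. We replace it with a local smoothing estimate that follows from two integrations by parts and a decomposition in the time frequency. Large distances and long times are controlled by a Morawetz estimate with no error term. The local Cauchy theory is the only result on the Zakharov system that we quote.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Zakharov system in four dimensions}
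We study the Zakharov model of Langmuir waves, with unit sound speed and in the first order form
\begin{equation}\label{Zak}
 \begin{cases} (i\p_t-\De-\re N)u=0,\\ (i\p_t+D)N=D|u|^2,\end{cases}
 \qquad (u,N):\R^{1+4}\to\C^2,\quad D:=\sqrt{-\De}.
\end{equation}
Write $\|\cdot\|_q$ for the norm of $L^q(\R^4)$, and set $n:=\re N$ and $r:=|x|$. The subscript ``rad'' indicates radial functions. The flow conserves $\|u\|_2$ and the energy
\begin{equation}
 E_Z(u,N):=\int_{\R^4}|\na u|^2+\tfrac12|N|^2-n|u|^2\,dx.
\end{equation}
The Aubin--Talenti function $W:=(1+r^2/8)^{-1}$ solves $-\De W=W^3$, so $(W,W^2)$ is a static solution, called the ground state. With $\mu:=\|W^2\|_2=\|\na W\|_2$ we have $E_Z(W,W^2)=\mu^2/2$. The sharp Sobolev inequality \cite{Au,Ta} reads $\|h\|_4^2\le\mu^{-1}\|\na h\|_2^2$, and hence
\begin{equation}\label{Sob}
 \Big|\int n|h|^2dx\Big|\le\mu^{-1}\|n\|_2\|\na h\|_2^2.
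\end{equation}

Our goal is a simple proof of the following result of Guo and Nakanishi \cite[Theorem 1.1]{GN}. It is the analogue for \eqref{Zak} of the Kenig--Merle theorem \cite{KM}.

\begin{thm}\label{main}
Let $(u_0,N_0)\in H^1\rad(\R^4)\times L^2\rad(\R^4)$ and $E_Z(u_0,N_0)<E_Z(W,W^2)$. Then \eqref{Zak} has a unique\footnote{Solutions are understood in the class of Section \ref{ss:LWP}, which is the class used in \cite{GN}.} maximal solution $(u,N)\in C(I;H^1\times L^2)$ with these data at $t=0$, and exactly one of the following holds.
\begin{enumerate}
\item $I=\R$ and $\|N(t)\|_2<\|W^2\|_2$ for all $t$. The solution is bounded in $\dot H^1\times L^2$, the norm $\|u(t)\|_2$ is constant, and there are unique $(u_\pm,N_\pm)\in H^1\times L^2$ with
\[
 \lim_{t\to\pm\I}\big(\|u(t)-e^{-it\De}u_\pm\|_{H^1}+\|N(t)-e^{itD}N_\pm\|_2\big)=0.
\]
\item $\|N(t)\|_2>\|W^2\|_2$ for all $t\in I$. If $\sup I=\I$, then $\|\na u(t)\|_2+\|N(t)\|_2$ is unbounded as $t\to\I$. If $\inf I=-\I$, it is unbounded as $t\to-\I$.
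\end{enumerate}
\end{thm}

The hard part is (1), because $n$ is a large potential in the critical space $L^2(\R^4)$. In \cite{GN} it is handled by an endpoint Strichartz estimate that is uniform over wave potentials of norm at most $B<\mu$. That estimate is proved by contradiction, using a profile decomposition of the potential, Fourier weights adapted to the profiles, normal forms, and Strichartz estimates for static potentials. Scattering then requires continuation and scattering criteria, the wave operator, and the method of Dodson and Murphy \cite{DM}.

The radial symmetry has since been removed from (1). Candy, Herr and Nakanishi \cite{CHN2} extended the uniform Strichartz estimate by means of bilinear restriction theory, and deduced global existence. Candy \cite{C} reduced scattering to the exclusion of precompact solutions, and Candy and Nakanishi \cite{CN} excluded them. As far as we know, all existing proofs of (1) pass through the uniform Strichartz estimate. The proof below uses neither that estimate nor the other tools just listed. It does not recover the estimate, and it is restricted to radial solutions.

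\subsection{Local smoothing with a wave potential}
For $0\le\ga\le1/2$ define
\begin{equation}\label{def X}
 m_\ga(r):=\begin{cases} r^\ga&(r\le1),\\ r^{3/4}&(r\ge1),\end{cases}
 \qquad \|h\|_{X_\ga}:=\|\na h/m_\ga\|_2+\|h\|_4.
\end{equation}
A Morawetz estimate will give $u\in L^2_tX_0$ on the whole lifespan. We aim at $u\in L^2_tX_{1/2}$, since this puts the source $D|u|^2$ of the wave in $L^1_tL^2_x$. The two norms differ only near the origin, and the following linear estimate closes the gap.

\begin{thm}\label{thm:LS}
Given $0<\ga\le1/2$, $c_0>\ga^2$, $0<R_0\le1$ and $M<\I$, there is $C<\I$ with the following property. Let $J$ be a compact interval, and let $(u,n)\in C(J;H^3\rad\times H^2\rad)$, with $n$ real, satisfy $(i\p_t-\De-n)u=0$ and
\begin{equation}\label{bounds}
 \|u\|_{L^\I_tH^1}+\|u\|_{L^2_tX_0}+\|n\|_{L^\I_tL^2}+\|\p_tn\|_{L^\I_t\dot H^{-1}}\le M
\end{equation}
on $J$. Suppose that for all $t\in J$ and all $h\in H^1\rad$ supported in $\{r\le R_0\}$,
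\begin{equation}\label{coer}
 \int|\na h|^2-n(t)|h|^2\,dx\ge c_0\|\na h\|_2^2.
\end{equation}
Then
\begin{equation}\label{LS}
 \int_J\|u(t)\|_{X_\ga}^2dt\le C\min(1,|J|)^{1-4\ga/3}.
\end{equation}
\end{thm}

The proof splits $u$ according to its time frequency $\tau$. Where $\tau r^2$ is small or negative the equation is elliptic, and \eqref{coer} applies. Elsewhere the radial equation describes propagation in $r$, and a steep weight absorbs a potential of any size. The bound on $\p_tn$ controls the commutator of $n$ with the frequency cut-off.

We apply Theorem \ref{thm:LS} twice. The condition $\|N\|_2<\mu$ gives \eqref{coer} only with a small $c_0$, so at first we obtain \eqref{LS} for a small $\ga$. Through the wave equation, any such gain prevents $n$ from concentrating in the averaged sense at the origin. Then \eqref{coer} holds with $c_0=1/2$ on a small ball, and the second application gives $\ga=1/2$.

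\begin{rem}
Several ingredients come from earlier work. The elliptic step is Agmon's identity \cite{Ag}. The propagation step adapts the weighted spherical energy method for stationary problems, which goes back to Kato \cite{Ka}; see also \cite{CV,Da}. Treating ranges of time frequency separately for slowly varying coefficients is familiar from local energy decay, for example \cite{MST}. That the Schr\"odinger component sees a concentrated wave as almost static is also the idea behind \cite{GN}. The virial identity in Section \ref{sect:vir} is a variant of those in \cite{Me,GNW,GN}, written in local variables as in \cite{Me,CN}, and we use it in the manner of \cite{LS,OT}. We have not found Theorem \ref{thm:LS}, its two-step use, or Proposition \ref{prop:Mor} in the literature.
\end{rem}

\subsection{Outline of paper}
Section \ref{sect:pre} states the quoted results and some radial inequalities. Theorem \ref{thm:LS} is proved in Section \ref{sect:LS}. Section \ref{sect:var} separates the two cases of Theorem \ref{main}, and Section \ref{sect:vir} contains the virial identity and the Morawetz estimate. Case (1) is treated in Section \ref{sect:sc} and case (2) in Section \ref{sect:bup}.

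\section{Preliminaries}\label{sect:pre}
Put $H(t):=-\De-n(t)$, $D_t:=-i\p_t$ and $\phi:=D^{-1}\im N\in\dot H^1$. Then \eqref{Zak} becomes
\begin{equation}\label{loc}
 D_tu=Hu,\qquad \p_tn=\De\phi,\qquad \p_t\phi=n-|u|^2,
\end{equation}
and $\|N\|_2^2=\|n\|_2^2+\|\na\phi\|_2^2$. In particular $\|\p_tn\|_{\dot H^{-1}}\le\|N\|_2$. The system is invariant under $(u,N)(t)\mapsto(\bar u,\bar N)(-t)$, so it is enough to study $t\ge0$.

\subsection{Local theory}\label{ss:LWP}
A \emph{solution} on an interval $I$ is a pair $(u,N)\in C(I;H^{1/2}\times L^2)$ that satisfies the Duhamel form of \eqref{Zak}, with $u\in L^2(J;B^{1/2}_{4,2})$ for all compact $J\subset I$. It is \emph{regular} if it lies in $C(I;H^3\times H^2)$. We quote the following from Bejenaru, Guo, Herr and Nakanishi \cite[Theorem 1.2, Proposition 5.1]{BGHN}; see also \cite[Theorem 1.1, Section 8]{CHN1}. It involves neither symmetry nor the ground state.

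\begin{prop}\label{prop:LWP}
Every datum in $H^{1/2}\times L^2$ determines a unique maximal solution, on an open interval $I\ni0$. For each compact interval $J$ with $0\in J\subset I$, the solutions with nearby data exist on $J$ and depend continuously on the data in $C(J;H^{1/2}\times L^2)$. If the datum is in $H^3\times H^2$, then the maximal solution is regular.
\end{prop}

By uniqueness, radial data give radial solutions. The passage to the energy space is the weak limit argument of \cite{BGHN} and \cite[Proposition 7.2]{GN}, which we include for completeness.

\begin{lem}\label{lem:H1}
If $u(0)\in H^1$, then $(u,N)\in C(I;H^1\times L^2)$, and $\|u\|_2$ and $E_Z$ are conserved. On each compact interval $J\subset I$, the solution is a limit in $C(J;H^1\times L^2)$ of regular solutions, which may be taken radial if $(u,N)$ is radial.
\end{lem}
\begin{proof}
We may assume $0\in J$. Approximate the data in $H^1\times L^2$ by data in $H^3\times H^2$. The corresponding regular solutions $(u_j,N_j)$ conserve mass and energy, and converge in $C(J;H^{1/2}\times L^2)$. The functions $n_j(t)$ therefore form a precompact set in $L^2$, so they split uniformly into a part small in $L^2$ and a part bounded in $L^\I$. Hence $|\int n_j|u_j|^2|\le\frac12\|\na u_j\|_2^2+C$, and $u_j$ is bounded in $L^\I(J;H^1)$.

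Let $t_j\to t$ in $J$. Then $u_j(t_j)\rightharpoonup u(t)$ in $H^1$, and $\int n_j|u_j|^2(t_j)\to\int n|u|^2(t)$. Thus $E_Z(u,N)(t)\le\lim E_Z(u_j,N_j)=E_Z(u,N)(0)$. Exchanging the roles of $0$ and $t$ gives equality, so $u_j(t_j)\to u(t)$ strongly in $H^1$. As $t_j$ was arbitrary, the convergence is uniform on $J$.
\end{proof}

We also use the endpoint Strichartz estimate of Keel and Tao \cite{KT} for the free equation:
\begin{equation}\label{KT}
 \|u\|_{L^\I_tL^2\cap L^2_tL^4}\lec\|u(0)\|_2+\|(i\p_t-\De)u\|_{L^2_tL^{4/3}}.
\end{equation}

\subsection{Weighted inequalities}
For $h\in H^1\rad(\R^4)$, the Hardy and radial Sobolev inequalities give
\begin{equation}\label{radial}
 \|h/r\|_2\le\|\na h\|_2,\qquad r|h|\lec\|\na h\|_2,\qquad r^{3/2}|h|\lec\|h\|_{H^1}.
\end{equation}
If $q(r)>0$ is locally Lipschitz on $(0,\I)$ and $|rq'|\le\frac32q$, then
\begin{equation}\label{Hardy}
 \|q^{1/2}h/r\|_2\le4\|q^{1/2}h_r\|_2.
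\end{equation}
Indeed, after truncating $q$ from above, integrate $|h|^2$ against $\operatorname{div}(qx/r^2)\ge q/(2r^2)$ and use Cauchy--Schwarz. From now on $m:=m_{1/2}$.

\begin{lem}
For $h\in H^1\rad$, $0\le\ga\le1/2$ and $0<a\le1$,
\begin{equation}\label{wt}
 \|mh\|_{L^\I(r\ge a)}+\big\|(|h_r|+|h|/r)/m\big\|_{L^2(r\ge a)}\lec a^{\ga-1/2}\|h\|_{X_\ga}.
\end{equation}
In particular, for $h_1,h_2\in H^1\rad$,
\begin{equation}\label{prod}
 \|\na(h_1h_2)\|_2\lec\|h_1\|_{X_{1/2}}\|h_2\|_{X_{1/2}}.
\end{equation}
\end{lem}
\begin{proof}
The $L^2$ bound follows from $m_\ga/m\le a^{\ga-1/2}$ on $r\ge a$ and \eqref{Hardy} with $q=m_\ga^{-2}$. For $r\ge1$,
\[
 |h(r)|^3\le3\int_r^\I|h|^2|h_s|\,ds\lec r^{-9/4}\|h\|_4^2\|h_r/m_\ga\|_2.
\]
For $r\le1$, we have $|h(r)|\le|h(1)|+\int_r^1|h_s|\,ds\lec r^{\ga-1}\|h\|_{X_\ga}$. This proves \eqref{wt}. Taking $\ga=1/2$ and $a\to0$ gives \eqref{prod}.
\end{proof}

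Finally, for $0<\eta<1$ we fix a radial nonincreasing $\zeta_\eta\in C_c^\I(\R^4)$ such that
\begin{equation}\label{zeta}
 \zeta_\eta=1\text{ near }0,\qquad \zeta_\eta=0\text{ for }r\ge1,\qquad |r^j\p_r^j\zeta_\eta|\le\eta\quad(j=1,2,3).
\end{equation}
A fixed smooth step function of $c\eta\log r$, with $c>0$ small, has these properties.

\section{Local smoothing with a wave potential}\label{sect:LS}
This section proves Theorem \ref{thm:LS}. Implicit constants depend only on $\ga,c_0,R_0,M$. Extend $u$ and $n$ to $t\in\R$ by their values at the endpoints of $J$. Since $u$ is bounded in $H^1$ and $\p_tu$ in $H^{-1}$, we have
\begin{equation}\label{Holder}
 \|u(t)-u(s)\|_2\lec|t-s|^{1/2},\qquad \|n(t)-n(s)\|_{\dot H^{-1}}\lec|t-s|.
\end{equation}
Let $0<\ell\le1$, and let $\theta(t)$ be a smooth function supported in $J$ with
\begin{equation}\label{theta}
 0\le\theta\le1,\qquad \|\theta'\|_{L^1}+\ell\|\theta''\|_{L^1}\lec1.
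\end{equation}
Then $f:=\theta u$ and $g:=-i\theta'u$ satisfy
\begin{equation}\label{eq f}
 D_tf+\De f+nf=g\quad\text{on }\R^{1+4}.
\end{equation}
We shall bound $Q:=\|f\|_{L^2_tX_\ga}$, which is finite because $u\in C(J;H^3)$.

Fix $0<\e\le1/2$ with $\ga^2+\e^2<c_0$, and a function $\beta\in C_c^\I((\frac12,8))$ with $0\le\beta\le1$ and $\beta=1$ on $[1,4]$. For $\la\ge1$ let $P_\la:=\beta(D_t/\la^2)$. This is convolution in time with a kernel $K_\la$ satisfying
\begin{equation}\label{kernel}
 \int K_\la(s)\,ds=0,\qquad \int|s|^\sigma|K_\la(s)|\,ds\lec\la^{-2\sigma}\quad(0\le\sigma\le1).
\end{equation}

\subsection{The propagation region}
The first estimate does not use \eqref{coer}.

\begin{lem}\label{lem:prop}
For all $\la\ge1$,
\begin{equation}\label{prop est}
 \la^2\iint_{r\ge\e/(2\la)}\frac{|P_\la f|^2}{r^{1+\ga}}\,dx\,dt\lec\la^\ga\big(\la^{-1}+\la^{-2}\ell^{-1}+\la^{-2\ga}Q^2\big).
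\end{equation}
\end{lem}
\begin{proof}
Write $P=P_\la$, $U:=Pf$ and $y:=r^{3/2}U$. By \eqref{eq f},
\begin{equation}\label{eq y}
\begin{gathered}
 D_ty+y_{rr}+\Big(n-\frac3{4r^2}\Big)y=r^{3/2}(Pg+F),\\
 F(t):=nU-P(nf)=\int K_\la(s)\big(n(t)-n(t-s)\big)f(t-s)\,ds.
\end{gathered}
\end{equation}
With a large constant $k\ge2$ to be chosen, we use the weight
\[
 w(r):=\Big(1-\Big(\frac{\e}{4\la r}\Big)^\ga\Big)_+^k .
\]
It is nondecreasing, is at most $1$, and is supported in $\Om:=\{r\ge\e/(4\la)\}$. Moreover
\begin{equation}\label{w'}
 w'\ge k\ga(\e/4)^\ga\,\la^{-\ga}r^{-1-\ga}\,w .
\end{equation}
Put
\[
 e:=|y_r|^2+\la^2|y|^2,\qquad \cL:=\iint w'e\,dr\,dt<\I,\qquad z:=wr^{-3/2}y_r=w\Big(U_r+\frac{3U}{2r}\Big).
\]
Once $k$ is fixed, $w\gec1$ for $r\ge\e/(2\la)$. By \eqref{w'} it is therefore enough to prove
\begin{equation}\label{goal}
 \cL\lec\la^{-1}+\la^{-2}\ell^{-1}+\la^{-2\ga}Q^2.
\end{equation}

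Multiply \eqref{eq y} by $-2w\bar y_r$, take the real part and integrate in $dr\,dt$. Since $D_t$ is symmetric, $\p_r\int\bar yD_ty\,dt=2\re\int\bar y_rD_ty\,dt$. By the support of $\beta$, $\int\bar yD_ty\,dt\ge\frac12\la^2\int|y|^2dt$. Hence
\begin{equation}\label{sph}
\begin{split}
 \tfrac12\cL&\le\iint w'\big(|y_r|^2+\bar yD_ty\big)\,dr\,dt\\
 &\le2\iint w\big(|n|+r^{-2}\big)|y||y_r|\,dr\,dt+\Big|\iint(Pg+F)\bar z\,dx\,dt\Big|.
\end{split}
\end{equation}
We estimate the terms on the right in turn.

\smallskip\noindent\emph{The potential.}
In this step the constants are independent of $k$. Fix $t$. Since $w$ is nondecreasing and $1/r\lec\la$ on $\Om$,
\[
 w(r)r^{-3/2}|y(r)|^2\le\int_r^\I w(s)\big|\p_s(s^{-3/2}|y|^2)\big|\,ds\lec\la^{-1}\int ws^{-3/2}e\,ds.
\]
As $\|r^{3/2}n\|_{L^2(dr)}\lec1$, Cauchy--Schwarz gives
\[
 \int w|n||y||y_r|\,dr\lec\|w^{1/2}r^{-3/4}y\|_{L^\I}\|w^{1/2}r^{-3/4}y_r\|_{L^2(dr)}\lec\la^{-1/2}\int wr^{-3/2}e\,dr.
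\]
On $\Om$ we also have $r^{-2}|y||y_r|\lec\la^{-1/2}r^{-3/2}e$ and $\la^{-1/2}r^{-3/2}\lec\la^{-\ga}r^{-1-\ga}$. By \eqref{w'}, the first term on the right of \eqref{sph} is $O(\cL/k)$. We fix $k$ so that it is at most $\cL/4$.

\smallskip\noindent\emph{The time cut-off.}
By \eqref{Holder} and \eqref{theta}, $\|g(\cdot-s)-g\|_{L^1_tL^2}\lec|s|^{1/2}+|s|/\ell$. Hardy's inequality gives $\|z\|_{L^\I_tL^2}\lec1$. Thus \eqref{kernel} yields
\begin{equation}\label{est g}
 \Big|\iint Pg\,\bar z\,dx\,dt\Big|\lec\|Pg\|_{L^1_tL^2}\lec\la^{-1}+\la^{-2}\ell^{-1}.
\end{equation}

\smallskip\noindent\emph{The commutator.}
On $\Om$ we have $m^{-2}+m^4r^{-3}\lec\la$. Since $m$ is increasing,
\[
 m(r)^2|z(r)|^2\le2\int_r^\I m^2|z||z_s|\,ds\lec\la\|z/m\|_2\|z_r/m\|_2.
\]
So $\|mz\|_\I\lec\|Z\|_2$, where $Z:=(|z_r|+\la|z|)/m$. Together with \eqref{wt} for $a=\e/(4\la)$, this gives
\[
 \|\na(f(t-s)\bar z(t))\|_2\lec\la^{1/2-\ga}\|f(t-s)\|_{X_\ga}\|Z(t)\|_2.
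\]
Pairing with $n(t)-n(t-s)$ and using \eqref{Holder} and \eqref{kernel}, we obtain
\begin{equation}\label{est F}
 \Big|\iint F\bar z\,dx\,dt\Big|\lec\la^{-3/2-\ga}Q\,\|Z\|_{L^2_{t,x}}.
\end{equation}
Now $w'\lec\la$ and $\De U=Pg-D_tU-P(nf)$, so
\[
 mZ\lec\la\mathbf 1_\Om\big(|U_r|+|U|/r\big)+w|P(nf)|+w|D_tU|+w|Pg|.
\]
We divide by $m$ and take the $L^2_{t,x}$ norm, noting that $P$ is bounded on $L^2_t$ and commutes with functions of $r$.
\begin{itemize}
\item The first term is $O(\la^{3/2-\ga}Q)$ by \eqref{wt}.
\item So is the second, as $\|nf/m\|_{L^2(\Om)}\lec\la\|n\|_2\|mf\|_{L^\I(\Om)}$.
\item The third is $O(\la^{1+\ga/2}\cL^{1/2})$. Indeed, $U$ has time frequency at most $8\la^2$, and $w^2/m^2\le wr^{-1-\ga}\lec\la^\ga w'$.
\item The fourth is $O(\la^{1/2}\ell^{-1/2})$, since $\|\theta'\|_{L^2}^2\le\|\theta'\|_{L^1}\|\theta''\|_{L^1}\lec1/\ell$.
\end{itemize}
As $\la\ge1$, the right side of \eqref{est F} is thus bounded by a constant times
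\[
 \la^{-\ga}Q\big(\la^{-\ga}Q+\cL^{1/2}+\la^{-1}\ell^{-1/2}\big).
\]
Inserting this and \eqref{est g} into \eqref{sph} and using Young's inequality, we get \eqref{goal}.
\end{proof}

\subsection{The elliptic region}
\begin{proof}[Proof of Theorem \ref{thm:LS}]
Let $\La\ge1/R_0$ and $\om:=r^{-\ga}\chi(\La r)$, where $0\le\chi\le1$ is a fixed smooth function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\I)$. Multiply \eqref{eq f} by $\om^2\bar f$, take the real part and integrate. The source drops out because $g\bar f$ is purely imaginary. Denoting by $\hat f$ the unitary Fourier transform in time, we obtain
\begin{equation}\label{Agmon}
 \iint|\na(\om f)|^2-n|\om f|^2\,dx\,dt=\iint\big(|\na\om|^2+\tau\om^2\big)|\hat f|^2\,dx\,d\tau.
\end{equation}
Let $\la$ run over $\La,2\La,4\La,\dots$. If $\tau>\max(\La^2,\e^2/r^2)$, then $\la^2\le\tau\le4\la^2$ for some such $\la$, and then $r\ge\e/(2\la)$. Hence, for all $\tau\in\R$,
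\[
 \tau\le\max(\La^2,\e^2/r^2)+4\sum_\la\la^2\beta(\tau/\la^2)^2\,\mathbf 1_{r\ge\e/(2\la)}.
\]
Considering $r\le\e/\La$ and $r\ge\e/\La$ separately, we also have
\[
 |\na\om|^2+\max(\La^2,\e^2/r^2)\om^2\le(\ga^2+\e^2)\frac{\om^2}{r^2}+C\La^{2\ga}\frac{\mathbf 1_{r\le1}}{r^2}.
\]
By \eqref{coer}, the left side of \eqref{Agmon} is at least $c_0\|\na(\om f)\|_{L^2_{t,x}}^2$. Since $\ga^2+\e^2<c_0$, Hardy's inequality lets us absorb the term with $\om^2/r^2$. Using \eqref{Hardy} and $\om^2\le\La^{\ga-1}r^{-1-\ga}$ for the other terms, we find
\[
 \|\na(\om f)\|_{L^2_{t,x}}^2\lec\La^{2\ga}\|f\|_{L^2_tX_0}^2+\La^{\ga-1}\sum_\la\la^2\iint_{r\ge\e/(2\la)}\frac{|P_\la f|^2}{r^{1+\ga}}\,dx\,dt.
\]
Splitting at $r=1/(2\La)$ and using Hardy's inequality once more shows that $\|f\|_{X_\ga}\lec\|\na(\om f)\|_2+\La^\ga\|f\|_{X_0}$. Summing \eqref{prop est} over $\la$, we arrive at
\[
 Q^2\lec\La^{2\ga}\big(\|f\|_{L^2_tX_0}^2+\La^{-2}+\La^{-3}\ell^{-1}\big)+\La^{-1}Q^2.
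\]
Choose $\La=\La_0\ell^{-2/3}$, with a constant $\La_0\ge1/R_0$ large enough to absorb the last term. Then
\begin{equation}\label{Q}
 Q^2\lec\ell^{-4\ga/3}\big(\|f\|_{L^2_tX_0}^2+\ell\big).
\end{equation}

It remains to choose $\theta$. Let $d(t)$ be the distance from $t$ to $\p J$. Put $J_1:=\{t\in J\mid d(t)\ge1\}$, and $J_\ell:=\{t\in J\mid\ell\le d(t)\le2\ell\}$ for dyadic $\ell<1$. These sets cover the interior of $J$, and $J_\ell$ is empty if $\ell>|J|$. Take $\theta$ as in \eqref{theta} with $\theta=1$ on $J_\ell$, and with support of measure $O(\ell)$ if $\ell<1$. Then $\|f\|_{L^2_tX_0}^2\lec\ell$ in all cases, by \eqref{bounds} and $H^1\subset X_0$. So \eqref{Q} gives $\int_{J_\ell}\|u\|_{X_\ga}^2dt\lec\ell^{1-4\ga/3}$. The sum over dyadic $\ell\le\min(1,|J|)$ is \eqref{LS}.
\end{proof}

\section{Ground state constraint}\label{sect:var}
From now on $(u,N)$ is the solution with the data of Theorem \ref{main}, given by Proposition \ref{prop:LWP} and Lemma \ref{lem:H1}. Define $\delta>0$ by $E_Z(u,N)=(1-\delta)\mu^2/2$. The next lemma is a form of the trapping property in \cite[Section 6]{GN}.

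\begin{lem}\label{lem:var}
Exactly one of the following holds on the whole of $I$:
\begin{align}
 &\max(\|N(t)\|_2,\|\na u(t)\|_2)\le\kappa\mu\quad\text{for some constant }\kappa<1,\label{below}\\
 &\min(\|N(t)\|_2,\|\na u(t)\|_2)>\mu.\label{above}
\end{align}
\end{lem}
\begin{proof}
Put $a:=\|N(t)\|_2/\mu$ and $b:=\|\na u(t)\|_2/\mu$. By \eqref{Sob}, $2b^2+a^2-2ab^2\le1-\delta$, that is,
\[
 (1-a)(1+a-2b^2)\ge\delta.
\]
Thus $a\ne1$, and by continuity the sign of $1-a$ is constant on $I$. If $a<1$, then $a^2\le1-\delta$ and $b^2<(1+a)/2$. If $a>1$, then $b^2>(1+a)/2>1$.
\end{proof}

\section{Virial--Morawetz estimate}\label{sect:vir}
\subsection{The virial identity}
Let $\psi$ be a smooth real radial function on $\R^4$ with $|\p_r^j\psi|\lec\LR{r}^{-1-j}$ for $j\le3$, where $\LR{r}:=(1+r^2)^{1/2}$. Put $p:=(r\psi)_r$ and
\begin{equation}\label{def V}
 V(t):=\int r\psi\im(u\bar u_r)-n\big(r\psi\phi_r+\tfrac32\psi\phi\big)\,dx.
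\end{equation}
By Hardy's inequality, $|V|\le C_\psi(\|u\|_{H^1}^2+\|N\|_2^2)$.

\begin{lem}\label{lem:vir}
Every radial solution in $H^1\times L^2$ satisfies
\begin{equation}\label{vir}
 2\dot V=\int p\big(4|u_r|^2+n^2+\phi_r^2\big)-(2p+3\psi)n|u|^2-|u|^2\De(p+3\psi)-\tfrac32\phi^2\De\psi\,dx.
\end{equation}
\end{lem}
\begin{proof}
Both $V$ and the right side are continuous on $H^1\times L^2$, so by Lemma \ref{lem:H1} we may assume that the solution is regular. The operator $A:=r\psi\p_r+\frac12(p+3\psi)$ is antisymmetric on $L^2(\R^4)$, because $\operatorname{div}(\psi x)=p+3\psi$. For radial $h$, integration by parts gives
\[
 -\re\int\De h\,\overline{Ah}\,dx=\int p|h_r|^2-\tfrac14|h|^2\De(p+3\psi)\,dx.
\]
Using this and \eqref{loc}, we compute
\begin{align*}
 \frac d{dt}\im\int u\overline{Au}\,dx&=2\re\int Hu\,\overline{Au}\,dx
  =\int2p|u_r|^2-\tfrac12|u|^2\De(p+3\psi)+r\psi n_r|u|^2\,dx,\\
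 -\frac d{dt}\int nA\phi\,dx&=\int p\phi_r^2-\tfrac14\phi^2\De(p+3\psi)-\big(r\psi n_r+\tfrac12(p+3\psi)n\big)|u|^2\,dx,\\
 \frac d{dt}\int\tfrac12pn\phi\,dx&=\int\tfrac12p\big(n^2-\phi_r^2-n|u|^2\big)+\tfrac14\phi^2\De p\,dx.
\end{align*}
The left sides add up to $\dot V$.
\end{proof}

\subsection{A Morawetz estimate below the ground state}
\begin{prop}\label{prop:Mor}
In the case \eqref{below},
\begin{equation}\label{Mor}
 \int_I\int\LR{r}^{-3/2}\big(|\na u|^2+n^2\big)\,dx\,dt<\I.
\end{equation}
\end{prop}
\begin{proof}
The solution is bounded in $H^1\times L^2$. For a large $R$ put $\rho:=r/R$ and
\[
 p:=\LR{\rho}^{-3/2},\qquad \psi(r):=\frac1r\int_0^rp(s)\,ds=\int_0^1p(\sigma r)\,d\sigma.
\]
We have $-\De p=\frac34R^{-2}(8+\rho^2)\LR{\rho}^{-11/2}>0$. Being an average of dilates of $p$, the function $\psi$ is superharmonic too. Hence \eqref{vir} gives
\begin{equation}\label{V lower}
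 2\dot V\ge G-\int(2p+3\psi)n|u|^2\,dx,\qquad G:=\int p\big(4|u_r|^2+n^2\big)\,dx.
\end{equation}

Fix $\eta\in(0,1)$ with $\kappa':=\kappa(1+8\eta)^3<1$, and let $\chi:=p^{1/2}\zeta_\eta(x/(\eta R))$. Then $0\le\chi\le p^{1/2}\le1$ and $|r\chi_r|\le2\eta p^{1/2}$. By \eqref{Hardy},
\[
 a:=\|\chi n\|_2\le\|p^{1/2}n\|_2,\qquad b:=\|\na(\chi u)\|_2\le(1+8\eta)\|p^{1/2}u_r\|_2.
\]
In particular $\max(a,b)\le(1+8\eta)\kappa\mu$ and $a^2+4b^2\le(1+8\eta)^2G$. The arithmetic--geometric mean inequality gives $5a^{2/5}b^{8/5}\le a^2+4b^2$. So by \eqref{Sob},
\[
 5\Big|\int\chi^3n|u|^2dx\Big|\le\frac{5ab^2}\mu\le\frac{\max(a,b)}\mu(a^2+4b^2)\le\kappa'G.
\]

The difference $2p+3\psi-5\chi^3$ is a fixed smooth radial function of $x/R$. It vanishes at the origin, and so it is $O(\min(\rho^2,\rho^{-1}))$. Since $|u|\lec r^{-3/2}=R^{-1/2}\rho^{-1/2}/r$ by \eqref{radial}, we get
\[
 \int|2p+3\psi-5\chi^3|\,|n||u|^2\,dx\lec R^{-1/2}\int p|n|\frac{|u|}r\,dx\lec R^{-1/2}G,
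\]
using \eqref{Hardy} again. For a fixed large $R$, \eqref{V lower} therefore yields $2\dot V\ge\frac12(1-\kappa')G$. As $V$ is bounded, $G$ is integrable on $I$.
\end{proof}

\section{Global existence and scattering below the ground state}\label{sect:sc}
In this section we assume \eqref{below} and prove Theorem \ref{main}\,(1). Let $T:=\sup I\le\I$. Implicit constants may now depend on the solution.

\subsection{First space-time bounds}
By \eqref{radial}, $\|\LR{r}^{3/4}u\|_4^4\lec\|u\|_4^4+\|r^{3/2}u\|_\I^2\|u\|_2^2\lec1$. Hence $\|nu\|_{4/3}\lec\|\LR{r}^{-3/4}n\|_2$, which is in $L^2(0,T)$ by \eqref{Mor}. We apply \eqref{KT} to $u$, and to the tails of its Duhamel integral. Together with \eqref{Mor}, this shows that
\begin{equation}\label{X0}
 u\in L^2((0,T);X_0),\qquad e^{it\De}u(t)\text{ converges in }L^2\text{ as }t\to T.
\end{equation}

Thus \eqref{bounds} holds, with one constant $M$, on all compact $J\subset[0,T)$. Theorem \ref{thm:LS} applies to $(u,n)$ although the solution need not be regular. Indeed, by $H^1\subset X_0$ and \eqref{Sob}, the regular approximations of Lemma \ref{lem:H1} eventually satisfy \eqref{bounds} with $2M$, and \eqref{coer} with any smaller $c_0$. Then \eqref{LS} passes to the limit by Fatou's lemma.

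By \eqref{Sob} and \eqref{below}, the condition \eqref{coer} holds with $c_0=1-\kappa$. Fix $\ga\in(0,\frac12]$ with $\ga^2<1-\kappa$. We conclude that
\begin{equation}\label{gain}
 \int_J\|u(t)\|_{X_\ga}^2dt\lec|J|^{1-4\ga/3}\quad\text{for all intervals }J\subset[0,T)\text{ with }|J|\le1.
\end{equation}

\subsection{Non-concentration of the wave}
\begin{lem}\label{lem:nc}
As $R\to0$, we have $R^{-2}\int_{r<R}n(t,x)\,dx\to0$ uniformly in $t\in[0,T)$.
\end{lem}
\begin{proof}
Write $\Psi_R:=R^{-2}\Psi(x/R)$, and let $\LR{\cdot,\cdot}$ be the $L^2$ inner product. We show that $\sup_t|\LR{N(t),\Psi_R}|\to0$ for every $\Psi\in L^2$; the lemma is the case $\Psi=\mathbf 1_{r<1}$. Since $N$ is bounded in $L^2$, we may assume by density that the Fourier transform of $\Psi$ is in $C_c^\I(\R^4\setminus\{0\})$. With $\Phi:=\na D^{-1}\Psi$ and $S:=\na|u|^2$, the Duhamel formula gives
\begin{equation}\label{Duh}
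 |\LR{N(t),\Psi_R}|\le|\LR{e^{itD}N_0,\Psi_R}|+\int_0^t|\LR{S(s),e^{i(s-t)D}\Phi_R}|\,ds.
\end{equation}
For $0<a<1$ we split $S=\mathbf 1_{r>a}S+\mathbf 1_{r<a}S$.

By \eqref{wt} and \eqref{X0}, $\mathbf 1_{r>a}S\in L^1((0,T);L^2)$. The functions $\Psi_R$ and $\Phi_R$ are bounded in $L^2$ and have frequencies $|\xi|\gec1/R$. So the contributions of $N_0$ and $\mathbf 1_{r>a}S$ to \eqref{Duh} are bounded by the $L^2$ and $L^1_tL^2$ norms of their parts with $|\xi|\gec1/R$. For fixed $a$, these tend to $0$ as $R\to0$, independently of $t$.

For the other part we use
\begin{equation}\label{decay}
 \|r^{-\sigma}e^{isD}\Phi_R\|_2\lec|s|^{-\sigma}\qquad(0\le\sigma\le3/2),
\end{equation}
uniformly in $R$. By scaling it suffices to check this for $R=1$. On $r\ge|s|/2$ it follows from unitarity. On $r\le|s|/2$ the phase is non-stationary, so $|e^{isD}\Phi|\lec|s|^{-2}$, which gives \eqref{decay} there too. Next, \eqref{wt} and \eqref{radial} imply
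\[
 \|r^{1-2\ga}S\|_{L^2(r<1)}\lec\|u\|_{X_\ga}^2,\qquad \|r^{3/2}S\|_{L^2(r<a)}\lec a^{1/2}.
\]
Consider the times with $\ell/2\le t-s\le\ell$, for dyadic $\ell$. Taking $\sigma=3/2$ in \eqref{decay}, their contribution is $O((a/\ell)^{1/2})$. If $\ell\le1$ we may instead take $\sigma=1-2\ga$ and use \eqref{gain}, which gives $O(\ell^{2\ga-1}\ell^{1-4\ga/3})=O(\ell^{2\ga/3})$. The total contribution of $\mathbf 1_{r<a}S$ is thus bounded by a constant times
\[
 \sum_{\ell\le1}\min\big(\ell^{2\ga/3},(a/\ell)^{1/2}\big)+\sum_{\ell>1}(a/\ell)^{1/2}.
\]
This does not depend on $t$ or $R$, and it tends to $0$ as $a\to0$.
\end{proof}

By the lemma there is $R_0\in(0,1]$ such that $|\int_{|x|<r}n(t)\,dx|\le r^2/2$ for all $r\le R_0$ and $t\in[0,T)$. Let $h\in H^1\rad$ be supported in $\{r\le R_0\}$. An integration by parts in $r$ and Hardy's inequality give
\[
 \Big|\int n|h|^2dx\Big|\le\int_0^{R_0}|h||h_r|\,r^2\,dr\le\frac1{2\pi^2}\|h/r\|_2\|\na h\|_2\le\frac12\|\na h\|_2^2.
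\]
So \eqref{coer} holds with $c_0=1/2$, and Theorem \ref{thm:LS} applies with $\ga=1/2$. Its bound is uniform in $J$, whence
\begin{equation}\label{X1/2}
 u\in L^2((0,T);X_{1/2}).
\end{equation}

\subsection{Global existence}
By \eqref{prod} and \eqref{X1/2}, $D|u|^2\in L^1((0,T);L^2)$. Therefore $e^{-itD}N(t)$ converges in $L^2$ as $t\to T$. By \eqref{X0} and the $H^1$ bound, $e^{it\De}u(t)$ converges in $H^{1/2}$. If $T$ were finite, $(u,N)(t)$ would converge in $H^{1/2}\times L^2$ as $t\to T$. By Proposition \ref{prop:LWP}, the existence time is bounded below near the limit, so the solution would extend beyond $T$. Hence $T=\I$.

\subsection{Scattering in the energy space}
Let $N_+$ and $u_+$ be the $L^2$ limits of $e^{-itD}N(t)$ and $e^{it\De}u(t)$ as $t\to\I$. Then $e^{it\De}u(t)\rightharpoonup u_+$ in $H^1$, and it remains to prove that $\|\na u(t)\|_2\to\|\na u_+\|_2$.

For $s>0$ let $\Gamma_s(t):=\LR{u(t+s),u(t)}=\int u(t+s)\bar u(t)\,dx$. By \eqref{loc},
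\[
 \p_t\Gamma_s(t)=i\int\big(n(t)-n(t+s)\big)u(t+s)\bar u(t)\,dx.
\]
Since $\|n(t)-n(t+s)\|_{\dot H^{-1}}\lec s$, the product estimate \eqref{prod} gives
\[
 |\p_t\Gamma_s(t)|\lec s\|u(t+s)\|_{X_{1/2}}\|u(t)\|_{X_{1/2}}.
\]
As $t\to\I$, the convergence in $L^2$ shows that $\Gamma_s(t)\to\LR{e^{-is\De}u_+,u_+}$. Hence
\[
 \big|\Gamma_s(t)-\LR{e^{-is\De}u_+,u_+}\big|\lec s\int_t^\I\|u\|_{X_{1/2}}^2dt'.
\]
Take imaginary parts, divide by $s$ and let $s\to0$. Because $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$ and $u_+\in H^1$, we obtain
\[
 \Big|\|\na u(t)\|_2^2-\int n|u|^2(t)\,dx-\|\na u_+\|_2^2\Big|\lec\int_t^\I\|u\|_{X_{1/2}}^2dt',
\]
which tends to $0$ as $t\to\I$ by \eqref{X1/2}. Finally, for any Schwartz function $\Psi$,
\[
 \Big|\int n|u|^2dx\Big|\le\|N(t)-e^{itD}\Psi\|_2\|u\|_4^2+\|e^{itD}\Psi\|_\I\|u\|_2^2.
\]
The last term tends to $0$ by dispersion, and $\Psi$ can be taken arbitrarily close to $N_+$. So $\int n|u|^2dx\to0$, and $\|\na u(t)\|_2\to\|\na u_+\|_2$ as required.

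The pair $(u_+,N_+)$ is unique because the free propagators are unitary. Together with time reversal, this proves Theorem \ref{main}\,(1). \qed

\section{Blow-up below the ground state}\label{sect:bup}
\begin{proof}[Proof of Theorem \ref{main}\,(2)]
In the case \eqref{above} we have
\begin{equation}\label{neg}
 4\|\na u\|_2^2+\|N\|_2^2-5\int n|u|^2dx=5E_Z-\|\na u\|_2^2-\tfrac32\|N\|_2^2\le-\tfrac52\delta\mu^2.
\end{equation}
Suppose that $\sup I=\I$ and that $\|\na u\|_2+\|N\|_2$ is bounded on $[0,\I)$. By conservation of mass, the solution is then bounded in $H^1\times L^2$ there.

We use \eqref{vir} with $\psi:=\zeta_\eta(x/R)$. By \eqref{zeta}, $p\le1$ and $|\De\psi|+|\De p|\lec\eta r^{-2}$. So the last two terms in \eqref{vir} are $O(\eta)$, by Hardy's inequality. The function $2p+3\psi-5$ is bounded, and it vanishes for $r\le r_\eta R$, where $r_\eta>0$ depends only on $\eta$. By \eqref{radial}, its integral against $n|u|^2$ is $O((r_\eta R)^{-3/2})$. With \eqref{neg} we obtain
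\[
 2\dot V\le-\tfrac52\delta\mu^2+C\eta+C(r_\eta R)^{-3/2}\qquad(t\ge0).
\]
Choosing first $\eta$ small and then $R$ large gives $\dot V\le-\delta\mu^2$ for all $t\ge0$. This is impossible, since $V$ is bounded. The statement for $t\to-\I$ follows by time reversal.
\end{proof}

\appendix
\section{Table of notation}
\begin{center}\small
\begin{tabular}{l|l|l}
\hline
symbols & description & defined in\\
\hline
$W,\mu$ & Ground state and its wave norm & above \eqref{Sob}\\
$m_\ga,m,X_\ga$ & Weights and weighted norms & \eqref{def X}, above \eqref{wt}\\
$H,D_t,\phi$ & Variables of the local form of the system & above \eqref{loc}\\
$\zeta_\eta$ & Slowly varying cut-off & \eqref{zeta}\\
$\theta,\ell,f,g,Q$ & Localization in time & \eqref{theta}--\eqref{eq f}\\
$P_\la,K_\la$ & Time frequency cut-off and its kernel & above \eqref{kernel}\\
$\delta,\kappa$ & Gaps from the ground state & Section \ref{sect:var}\\
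$\psi,p,V$ & Virial weights and functional & \eqref{def V}\\
\hline
\end{tabular}
\end{center}

\end{document}
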